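\documentclass{article}

\usepackage{microtype,mathtools,amsthm,amsmath,amssymb,natbib}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{fullpage}
\usepackage{hyperref}

\title{Minimax Regret Bounds for Replicable Bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator*{\argmax}{argmax}
\newcommand{\muhat}{\widehat{\mu}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\bcal}{\mathcal{B}}
\newcommand{\ical}{\mathcal{I}}
\newcommand{\rate}{\mathcal{R}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\seq}{\mathbf{a}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dop}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\transpose}{^{\mathsf{T}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
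\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}\sloppy
\maketitle

\begin{abstract}
We determine the minimax regret of $\rho$-replicable policies for stochastic multi-armed bandits and stochastic linear bandits. With $K$ arms in dimension $d$, where $d\le K\le 2^d$, and a long horizon $T$, it is $(d\log K)^{3/4}\sqrt{T}/\rho$, up to logarithmic factors in $d$ alone.
In particular, it is $\widetilde\Theta(K^{3/4}\sqrt T/\rho)$ for multi-armed bandits, and it is $\Theta(d^{3/2}\sqrt T/\rho)$, up to absolute constants, when the number of arms is unrestricted.
We also find the optimal regret for all shorter horizons. The upper bounds are attained by batched arm elimination with a logarithmic number of batches.
\end{abstract}

\section{Introduction}
Adaptive experiments are used to compare treatments, prices and advertisements, because they stop spending subjects on options that have proved inferior. They are also hard to repeat. A second laboratory that runs the same protocol on a new sample from the same population will usually end up performing a different experiment, since a few different outcomes early on redirect all later assignments. For the same reason, the sample sizes depend on the data, which invalidates the usual statistical tests~\citep{komiyama}. \emph{Replicability}~\citep{ilps,replicablebandits} excludes this behavior. It asks that two executions with the same random seed and independent data make exactly the same decisions, with high probability.

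This requirement is in tension with learning. Every decision to abandon an option separates some data sets from others, and two executions may land on opposite sides. A policy that makes many such decisions needs a large sample before it can make all of them consistently. A policy that makes few of them keeps paying for bad options. Batch policies are a natural compromise, and \citet{replicablebandits} obtained the first replicable bandit algorithms from the batched elimination method of \citet{batched}. They left open the optimal dependence of the regret on the number of arms and on the dimension.

In this paper, we answer that question for the worst-case regret. We give an algorithm and a lower bound that agree for every horizon, up to a factor that is polylogarithmic in the dimension. The exponent $1/2$ in the classical rate $\sqrt{dT\log K}$ becomes $3/4$ on the factor $d\log K$.

\section{Bandits, Regret, and Replicable Policies}
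A player interacts with an unknown environment for $T$ rounds. In round $t$ she pulls an arm $a_t$ from a known set $\acal$ and observes a reward $r_t$, drawn independently from a fixed distribution attached to that arm. If $\mu(a)$ is the mean reward of arm $a$, then
\[
\E[\textnormal{Regret}]\coloneqq T\sup_{a\in\acal}\mu(a)-\E\left[\sum_{t=1}^T\mu(a_t)\right].
\]

\subsection{Multi-Armed Bandits}
Here there are $K\ge2$ arms, and their reward distributions are arbitrary distributions on $[0,1]$.

\subsection{Stochastic Linear Bandits}
Here $\acal\subseteq\R^d$, and $\mu(a)=\dop{a}{\theta}$ for an unknown $\theta\in\R^d$. We assume that $|\mu(a)|\le1$ for all arms. The noise $\eta$ in each pull may have a law that depends on the arm, and is 1-subgaussian: $\E e^{x\eta}\le e^{x^2/2}$ for all real $x$.
We let $K$ be an upper bound on $|\acal|$, and allow $K=\infty$. We always assume $K\ge\max\{d,2\}$, since one can pass to the span of $\acal$.
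Multi-armed bandits are the special case in which $d=K$ and $\acal$ is the standard basis.

\subsection{Replicable Policies}
A policy has a random \emph{seed} $\omega$, and its action in each round is a measurable function of $\omega$ and the earlier rewards. It is \emph{$\rho$-replicable} if, on every instance, two executions with the same seed and independent rewards play the same sequence $(a_1,\dots,a_T)$ with probability at least $1-\rho$. This probability is over the seed and both sets of rewards. The player knows $T$ and $\rho\in(0,1]$.

A \emph{batch} is a sequence of pulls that is fixed before any of its rewards is seen. Our algorithm works in batches, but our lower bounds apply to fully sequential policies.

\section{Contributions and Paper Outline}
Our bounds are stated in terms of
\begin{equation}\label{eq:rate}
L\coloneqq\min\{d,\ln(2K)\},\qquad
\rate\coloneqq\min\left\{T,\ \left(\frac{dL^2T^2}{\rho^2}\right)^{1/3},\ \frac{(dL)^{3/4}\sqrt T}{\rho}\right\}.
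\end{equation}
Note that $1\le L\le d$ and $\ln d\le L$. The last term is the smallest when $T\ge d^{5/2}L^{1/2}/\rho^2$. The notations $O$, $\Omega$ and $\Theta$ hide only absolute constants, and a tilde allows logarithmic factors.

\subsection{Stochastic Linear Bandits}
Without replicability, the regret is $\widetilde O(\sqrt{dLT})$~\citep[Chapter~22]{book}. With replicability, the best bounds we know of are $\widetilde O(dK\sqrt T/\rho)$~\citep{komiyama} and $\widetilde O(K^2\sqrt{dT}/\rho^2)$~\citep{replicablebandits} for finite action sets, and $\widetilde O(d^3\sqrt T/\rho)$~\citep{debucb} for arbitrary ones.

Our first contribution is a $\rho$-replicable algorithm (Algorithm~\ref{alg:main}) with regret $O(\rate)$ on every action set (Theorem~\ref{thm:upper}). It follows the scheme of \citet{batched}: the batches grow geometrically, each batch is an optimal design for the active arms, and arms are eliminated between batches. We add two steps. The whole set of survivors is chosen by one act of correlated sampling, and after roughly $N$ rounds the algorithm commits to a single arm.

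The second step explains the exponent. From $n$ pulls, replicable elimination detects gaps of order $d\sqrt{L/n}/\rho$, whereas a single arm can be selected replicably to within $L\sqrt{d/n}/\rho$. The regret is thus of order $d\sqrt{NL}/\rho+TL\sqrt{d/N}/\rho$, and the best choice is $N=T\sqrt{L/d}$.

Our second contribution is a lower bound of $\Omega(\rate/\ln^{7/4}(8d/L))$ for all $d$, $K$, $T$ and $\rho\le1/20$ (Theorem~\ref{thm:lower}). The gap between the bounds does not depend on $T$ or $\rho$, and it is a constant when $K\ge2^{\Omega(d)}$. So with no restriction on the number of arms, the minimax regret is
\[
\Theta\left(\min\left\{T,\ d^{3/2}\sqrt T/\rho\right\}\right).
\]
The proof considers the probability that an option is rarely used, as a function of its cost. An integration by parts shows that replicability forces this function to be nearly convex. Low regret forces it to climb from near $0$ to near $1$ and then level off.

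\subsection{Stochastic Multi-Armed Bandits}
Without replicability, the minimax regret is $\Theta(\sqrt{KT})$ for $T\ge K$~\citep{moss}. With replicability, the known gap-dependent bounds place it between $\sqrt{KT}/\rho$ and $\widetilde O(K\sqrt T/\rho)$ for long horizons; see Section~\ref{sec:related}. Our third contribution shows that neither is the truth. For $\rho\le1/20$ the minimax regret is
\[
\min\left\{T,\ (KT^2/\rho^2)^{1/3},\ K^{3/4}\sqrt T/\rho\right\}
\]
up to logarithmic factors in $K$ (Theorem~\ref{thm:mab}). The regime changes at $T=K/\rho^2$ and again at $T=K^{5/2}/\rho^2$.

\paragraph{Paper Outline}
Section~\ref{sec:related} discusses earlier work. The algorithm is in Section~\ref{sec:upper} and the lower bound is in Section~\ref{sec:lower}. Section~\ref{sec:mab} specializes both to multi-armed bandits, and Section~\ref{sec:conclusion} lists open questions.

\section{Related Work}\label{sec:related}
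We refer to \citet{book} for bandits in general and discuss only replicability. Let $H\coloneqq\sum_{i:\Delta_i>0}1/\Delta_i$, where the $\Delta_i$ are the gaps of a multi-armed bandit.

\citet{replicablebandits} introduced replicable bandits and proved the bound $\widetilde O(K^2H/\rho^2)$. For linear bandits they obtained the finite-arm bound quoted above, and $\widetilde O(d^4\sqrt T/\rho^2)$ for infinite action sets. \citet{komiyama} separated the cost of replicability from the $H\log T$ term. They proved the gap-free bound $\widetilde O(K^{3/2}\sqrt T/\rho)$ and the first lower bound, which is for two arms. \citet{debucb} gave optimistic algorithms, and lowered the bound for infinite action sets to $\widetilde O(d^3\sqrt T/\rho)$. Replicability has also been studied for constrained~\citep{constrained} and dueling~\citep{dueling} bandits.

The closest work is the recent preprint of \citet{debcost}, whose results we quote as stated in its abstract. For multi-armed bandits, they show that the gap-dependent regret is of order $KH/\rho^2$ in the worst case, up to logarithmic factors. They also prove a lower bound of
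\[
\Omega\left(\min\{H/\rho^2,\ T\Delta\}\right)
\]
for a family with gaps in $[\Delta,2\Delta]$, and find the minimax rate on a family with one isolated near-optimal arm. The usual conversion of the first two results to gap-free bounds gives $\widetilde O(K\sqrt T/\rho)$ and $\Omega(\sqrt{KT}/\rho)$. We improve both, and treat linear bandits as well. Our bounds are gap-free, so they do not replace gap-dependent ones.

Apart from batched elimination, our algorithm uses known tools. Correlated sampling is due to \citet{broder}, \citet{kleinberg} and \citet{holenstein}. Applying it to a stable randomized procedure, such as Gaussian perturbation or the exponential mechanism of \citet{mcsherry}, is a standard route to replicability~\citep{stability,karbasi}.

On the side of lower bounds, \citet{ilps} obtained the factor $1/\rho$ for one coin by differentiating the probability of an output with respect to the bias. \citet{hopkins} treated many coins through isoperimetry. Integration by parts against a prior is familiar from the van Trees inequality~\citep{gill}, and our action sets are the usual products of multi-armed problems~\citep{combinatorial}. The second-order inequality in Lemma~\ref{lem:convex} and the prior to which we apply it are, to our knowledge, new.

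\section{Replicable Stochastic Linear Bandits}\label{sec:upper}
Until Section~\ref{sec:infinite}, the action set is finite.

\subsection{The Algorithm}
We need two known lemmas, and include their short proofs. The first provides an approximately G-optimal design of any prescribed size, by the exchange argument for D-optimal designs; see \citet{madan}. We write $V^+$ for the pseudoinverse of $V$.

\begin{lemma}\label{lem:design}
Let $\bcal\subseteq\R^d$ be finite and nonempty, and let $n\ge2d$. There are $b_1,\dots,b_n\in\bcal$ with the same span as $\bcal$ such that $V\coloneqq\sum_jb_jb_j\transpose$ satisfies $b\transpose V^+b\le2d/n$ for all $b\in\bcal$.
\end{lemma}
\begin{proof}
Work in the span of $\bcal$, of dimension $r\le d$, and choose the sequence that maximizes $\det V$. Fix $b\in\bcal$ and let $x\coloneqq b\transpose V^{-1}b$. Replacing $b_j$ with $b$ multiplies the determinant by
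\[
(1+x)(1-b_j\transpose V^{-1}b_j)+(b\transpose V^{-1}b_j)^2,
\]
which is therefore at most $1$. Summing over $j$ gives $(1+x)(n-r)+x\le n$, so $x\le r/(n-r+1)\le2d/n$.
\end{proof}

\begin{lemma}[Correlated sampling]\label{lem:cs}
For every finite set $\mathcal X$ there is a random map $\CS$ from distributions on $\mathcal X$ to $\mathcal X$ such that $\CS(Q)$ has law $Q$, and $\pr[\CS(Q)\ne\CS(Q')]\le2\,\TV(Q,Q')$ for all $Q,Q'$. Here $\TV$ is the total variation distance.
\end{lemma}
\begin{proof}
Draw independent uniform pairs $(x_j,y_j)\in\mathcal X\times[0,1]$, and let $\CS(Q)$ be the first $x_j$ with $y_j<Q(x_j)$. It has law $Q$. The outputs for $Q$ and $Q'$ agree if the first pair accepted by either is accepted by both. This has probability $(1-\TV)/(1+\TV)\ge1-2\,\TV$.
\end{proof}

To \emph{explore} a set $\bcal\subseteq\acal$ for $n$ rounds means to play, in one batch, the sequence of Lemma~\ref{lem:design}, with ties broken by a fixed rule. From the rewards $r_1,\dots,r_n$ we form
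\[
W\coloneqq(V^+)^{1/2},\qquad z\coloneqq W\sum_{j=1}^nr_jb_j,\qquad
\muhat_\sigma(b)\coloneqq\dop{Wb}{z+\sigma G}\quad(b\in\bcal),
\]
where $\sigma\ge0$ and $G$ is an independent standard Gaussian vector in $\R^d$. Thus $\muhat_0$ is the least-squares estimate of the means, and $\muhat_\sigma$ is a smoothed version of it.

We now set the parameters. Let
\[
N_1\coloneqq T\sqrt{L/d},\qquad N_2\coloneqq(dL^2T^2/\rho^2)^{1/3},\qquad N\coloneqq\max\{N_1,N_2\}.
\]
The last two terms in~\eqref{eq:rate} equal $TL\sqrt{d/N_2}/\rho$ and $TL\sqrt{d/N_1}/\rho$, so
\begin{equation}\label{eq:rateN}
\rate=\min\{T,\ TL\sqrt{d/N}/\rho\}.
\end{equation}
If $N>T$, then $N=N_2$ and $\rate=T$. If $N<4d$, then $\rate\ge T/2$. In these two cases we play one fixed arm throughout, which is replicable and has regret at most $2T\le4\rate$.

So assume $4d\le N\le T$. Let $n_i\coloneqq2^id$, and let $B\ge1$ be the largest index with $n_B\le N/2$. Then $n_B>N/4$ and $n_1+\dots+n_B<N\le T$. Define
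\[
\sigma_i\coloneqq\frac{16\sqrt d}{\rho}\,2^{(B-i)/4},\qquad
\eps_i\coloneqq4\sqrt{\frac{2d(1+\sigma_i^2)}{n_i}\left(L+\ln\frac T{n_i}\right)},\qquad
\gamma\coloneqq\frac\rho{16}\sqrt{\frac{n_B}{2d}}.
\]
The seed consists of independent maps $\CS_1,\dots,\CS_B$ from Lemma~\ref{lem:cs}. The first $B-1$ output subsets of $\acal$, and the last outputs an arm. Algorithm~\ref{alg:main} gives the pseudocode. The laws $Q_i$ are taken over $G$, with the observed rewards held fixed.

\begin{algorithm}
\caption{Replicable Batched Elimination With Early Commitment}
\label{alg:main}
\begin{algorithmic}
\STATE {\bfseries Input:} action set $\acal\subseteq\R^d$, horizon $T$, parameter $\rho$, seed $(\CS_1,\dots,\CS_B)$
\STATE $\acal_1\longleftarrow\acal$
\FOR{$i=1$ {\bfseries to} $B-1$}
\STATE Explore $\acal_i$ for $n_i$ rounds
\STATE $Q_i\longleftarrow$ the law of the set $\{a\in\acal_i:\muhat_{\sigma_i}(a)\ge\max_{b\in\acal_i}\muhat_{\sigma_i}(b)-2\eps_i\}$
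\STATE $\acal_{i+1}\longleftarrow\CS_i(Q_i)$
\ENDFOR
\STATE Explore $\acal_B$ for $n_B$ rounds
\IF{$L<d$}
\STATE $Q_B\longleftarrow$ the distribution on $\acal_B$ proportional to $\exp(\gamma\muhat_0(a))$
\ELSE
\STATE $Q_B\longleftarrow$ the law of $\argmax_{a\in\acal_B}\muhat_{\sigma_B}(a)$, with ties broken by a fixed rule
\ENDIF
\STATE Play $\widehat a\coloneqq\CS_B(Q_B)$ in all remaining rounds
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}
We first record the accuracy and the stability of one batch.

\begin{lemma}\label{lem:batch}
Explore a fixed set $\bcal\subseteq\acal$ for $n\ge2d$ rounds. Let $v\coloneqq\sqrt{2d(1+\sigma^2)/n}$ and $Z\coloneqq\max_{b\in\bcal}|\muhat_\sigma(b)-\mu(b)|$.
\begin{enumerate}
\item[(a)] Each $\muhat_\sigma(b)-\mu(b)$ is centered and $v$-subgaussian.
\item[(b)] $\pr[Z>4v\sqrt{L+y}]\le e^{-2y}$ for all $y\ge0$, and $\E Z^2\le25v^2L$.
\item[(c)] Let $\sigma>0$, and let $Q$ be the law, given the rewards, of a fixed function of $\muhat_\sigma$. If $Q'$ is the same law computed from an independent exploration of $\bcal$, then $\E\,\TV(Q,Q')\le\sqrt{2d}/(2\sigma)$.
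\end{enumerate}
\end{lemma}
\begin{proof}
Write $z=V^{1/2}\theta+\zeta$, where $\zeta\coloneqq W\sum_j\eta_jb_j$. Since $WVW$ is an orthogonal projection and the $\eta_j$ are independent, $\dop{x}{\zeta}$ is $\|x\|$-subgaussian for every $x$, and $\E\|\zeta\|^2\le d$. For $b\in\bcal$ we have
\[
\muhat_\sigma(b)-\mu(b)=\dop{Wb}{\zeta+\sigma G},\qquad\|Wb\|^2\le2d/n,
\]
which proves (a).

A union bound over the arms gives $\pr[Z>t]\le2Ke^{-t^2/(2v^2)}$. The unit sphere has a $\frac12$-net of size at most $5^d$~\citep[Corollary~4.2.13]{vershynin}, and $\|\zeta+\sigma G\|$ is at most twice its largest inner product with a point of this net. Hence also $\pr[Z>t]\le5^de^{-t^2/(8v^2)}$. Together these give $\pr[Z>t]\le\exp(2L-t^2/(8v^2))$, which is the tail bound in (b). Integrating it yields $\E Z^2\le16v^2(L+\frac12)\le25v^2L$.

For (c), Pinsker's inequality bounds the distance between the laws of $z+\sigma G$ and $z'+\sigma G$ by $\|z-z'\|/(2\sigma)$. Applying a function cannot increase this distance, and $\E\|z-z'\|^2\le2d$.
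\end{proof}

The next lemma shows that choosing one arm needs less data than choosing a set.

\begin{lemma}\label{lem:select}
Condition on $\acal_B$. Two executions that share this set choose different arms $\widehat a$ with probability at most $\rho/2$. Moreover,
\[
\max_{a\in\acal_B}\mu(a)-\E\,\mu(\widehat a)=O\left(\frac L\rho\sqrt{\frac d{n_B}}\right).
\]
\end{lemma}
\begin{proof}
Suppose $L=d$. By Lemmas~\ref{lem:cs} and~\ref{lem:batch}(c), the executions disagree with probability at most $\sqrt{2d}/\sigma_B\le\rho/2$. The maximizer of $\muhat_{\sigma_B}$ is within $2Z$ of the best arm of $\acal_B$. By Lemma~\ref{lem:batch}(b), $\E Z=O(\sigma_B\sqrt{dL/n_B})=O(L\sqrt{d/n_B}/\rho)$.

Now suppose $L=\ln(2K)<d$. Let $Q$ be the distribution on $\acal_B$ proportional to $e^{\gamma\mu(a)}$, and let $\xi_a\coloneqq\gamma(\muhat_0(a)-\mu(a))$. Then $Q_B(a)=Q(a)e^{\xi_a}/Y$, where $Y\coloneqq\sum_aQ(a)e^{\xi_a}$. Therefore
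\[
2\,\TV(Q_B,Q)\le|1-Y|+\sum_aQ(a)|e^{\xi_a}-1|\le2\sum_aQ(a)|e^{\xi_a}-1|.
\]
By Lemma~\ref{lem:batch}(a), $\xi_a$ is centered and $(\rho/16)$-subgaussian. Using $\E e^{\xi_a}\ge1$, we get
\[
\E(e^{\xi_a}-1)^2\le e^{2(\rho/16)^2}-1\le(\rho/8)^2.
\]
So $\E\,\TV(Q_B,Q)\le\rho/8$. The triangle inequality and Lemma~\ref{lem:cs} bound the probability of disagreement by $\rho/2$.

Finally, the entropy of $Q_B$ is at most $\ln K$, so $\sum_aQ_B(a)\muhat_0(a)\ge\max_a\muhat_0(a)-(\ln K)/\gamma$. By Lemma~\ref{lem:batch}(b) with $\sigma=0$, the expected loss is at most $L/\gamma+10\sqrt{2dL/n_B}$, which has the required order.
\end{proof}

\begin{theorem}\label{thm:upper}
Algorithm~\ref{alg:main} is $\rho$-replicable, uses at most $\log_2(T/d)$ batches, and satisfies
\[
\E[\textnormal{Regret}]=O(\rate).
\]
\end{theorem}
\begin{proof}
There are $B+1$ batches, and $2^{B+1}d\le T$.

Suppose two executions have the same sets $\acal_1,\dots,\acal_i$, where $i<B$. They play the same arms in batch $i$, and both its rewards and the map $\CS_i$ are fresh. By Lemmas~\ref{lem:cs} and~\ref{lem:batch}(c), they disagree on $\acal_{i+1}$ with probability at most $\sqrt{2d}/\sigma_i$. Together with Lemma~\ref{lem:select}, the probability of any disagreement is at most
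\[
\frac{\sqrt2\,\rho}{16}\sum_{j\ge1}2^{-j/4}+\frac\rho2\le\rho.
\]

A single execution has the same law as one that actually draws $G$ in each batch and uses the resulting set, so we bound the regret of that version. Let $\mu_i^\star\coloneqq\max_{a\in\acal_i}\mu(a)$, and let $Z_i$ be the error in Lemma~\ref{lem:batch} for batch $i<B$. Part (b) with $y=\ln(T/n_i)$ gives
\[
\pr[Z_i>\eps_i]\le(n_i/T)^2,\qquad(\E Z_i^2)^{1/2}\le\tfrac54\eps_i.
\]
The best arm of $\acal_i$ survives when $Z_i\le\eps_i$, and the maximizer of $\muhat_{\sigma_i}$ always survives. Hence $\mu_i^\star-\mu_{i+1}^\star\le\min\{2,2Z_i\}\mathbf 1\{Z_i>\eps_i\}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:drop}
T\,\E[\mu_i^\star-\mu_{i+1}^\star]\le\tfrac52n_i\min\{1,\eps_i\}.
\end{equation}
Also, every $a\in\acal_{i+1}$ has $\mu_{i+1}^\star-\mu(a)\le\min\{2,2\eps_i+2Z_i\}$. So the expected regret of batch $i+1$, measured against $\mu^\star_{i+1}$, is at most $9n_i\min\{1,\eps_i\}$.

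In each round, we split the regret into the regret against the best active arm and the loss of that arm, which is at most $\mu_1^\star-\mu_B^\star$. The first batch costs at most $4d$. Using~\eqref{eq:drop}, and Lemma~\ref{lem:select} for the last batch, we obtain
\begin{equation}\label{eq:total}
\E[\textnormal{Regret}]\le4d+12\sum_{i<B}n_i\min\{1,\eps_i\}+O\left(\frac{TL}\rho\sqrt{\frac dN}\right).
\end{equation}

Since $N_2\le N\le T$, equation~\eqref{eq:rateN} gives $\rate=TL\sqrt{d/N}/\rho\ge\sqrt{dT}\ge d$. This handles the first and last terms. For the sum, let $j\coloneqq B-i$. As $n_B>N_1/4$, we have $\ln(T/n_i)\le\ln(4\sqrt d)+j\le2L+j$. Therefore
\[
n_i\eps_i=O\left(\frac{d\sqrt{NL}}\rho\,2^{-j/4}\sqrt{1+j}\right),
\]
and the sum in~\eqref{eq:total} is $O(\min\{N,d\sqrt{NL}/\rho\})$. If $N=N_2$, then $N=\rate$. If $N=N_1$, then $d\sqrt{NL}/\rho=(dL)^{3/4}\sqrt T/\rho=\rate$.
\end{proof}

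\subsection{Infinite Action Sets}\label{sec:infinite}
Let $\acal$ be infinite, so that $L=d$. Define a seminorm on its span by taking the supremum of $|\dop{y}{\theta}|$ over all $\theta$ with $\sup_{a\in\acal}|\dop a\theta|\le1$. The set $\acal$ lies in the unit ball of this finite-dimensional seminorm, so it has a finite $\frac1T$-net $\acal'\subseteq\acal$. Playing only arms of $\acal'$ adds at most $1$ to the regret. When $L=d$, the bound of Theorem~\ref{thm:upper} does not depend on the number of arms. Running the algorithm on $\acal'$ therefore gives regret
\[
O\left(\min\left\{T,\ d^{3/2}\sqrt T/\rho\right\}\right).
\]

\section{Lower Bounds for Replicable Linear Bandits}\label{sec:lower}
\subsection{The Instances}
Fix integers $m,k\ge1$, and split the coordinates of $\R^{mk}$ into $m$ blocks of size $k$. Let $\acal_{m,k}$ consist of the $0/1$ vectors with at most one $1$ in each block. It has $(k+1)^m$ elements. The noise is standard Gaussian.

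The prior has two parameters, $\beta\in[1,k]$ and $0<D\le2/(5m)$. Put
\[
\delta\coloneqq\frac1{4\sqrt\beta},\qquad\lambda\coloneqq\ln(8\sqrt k)\ge2.
\]
Let $q$ be the probability density that vanishes outside $[0,3]$, is symmetric about $3/2$, and satisfies
\[
q(u)=\kappa\cdot\begin{cases}
u^2/(2\delta)&0\le u\le\delta,\\
u-\delta/2&\delta\le u\le1,\\
1-\delta/2+(u-1)(2-u)&1\le u\le2.
\end{cases}
\]
Here $1/\kappa=13/6-3\delta/2+\delta^2/3$, so $0.46\le\kappa\le0.56$. The derivative $q'$ is Lipschitz on $\R$. The second derivative equals $\kappa/\delta$ on $(0,\delta)\cup(3-\delta,3)$, equals $-2\kappa$ on $(1,2)$, and is zero almost everywhere else. We have $q(u)\le\kappa u$ for $u\ge0$, and $q\ge1/3$ on $[1,2]$. Integrating piece by piece, the Fisher information satisfies
\begin{equation}\label{eq:fisher}
\ical\coloneqq\int_0^3\frac{(q')^2}q\le2\left(2\kappa+\kappa\ln\frac2\delta\right)+2\kappa\le5\kappa\lambda.
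\end{equation}

Each coordinate $i$ is independently declared \emph{live} with probability $\beta/k$. Its \emph{cost} $u_i$ is drawn from $q$ if it is live, and uniformly from $[1,2]$ otherwise. We set
\[
\theta_i\coloneqq D(1/2-u_i).
\]
Then $|\dop a\theta|\le5mD/2\le1$ for every arm, so all these instances are admissible. The regret in a round is a sum of $m$ nonnegative terms, one for each block. Selecting no coordinate of a block is equivalent to selecting a coordinate of cost $1/2$.

\subsection{Analysis}
Fix a $\rho$-replicable policy for $\acal_{m,k}$, and let $R$ be its expected regret averaged over the prior. Fix also a real threshold $n\in(0,T/2]$.

For an action sequence $\seq=(a_1,\dots,a_T)$, let $\Lambda_\seq\coloneqq\sum_ta_ta_t\transpose$. Its $i$th diagonal entry counts the rounds that select coordinate $i$. Call $i$ \emph{light} if this count is at most $n$, and let $S_\seq$ be the set of light coordinates.

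Let $P_\seq=P_\seq(\omega,\theta)$ be the probability that the policy plays $\seq$, given the seed and the parameter. Replicability says that
\begin{equation}\label{eq:rep}
\E_\omega\sum_\seq P_\seq(1-P_\seq)\le\rho\qquad\text{for every admissible }\theta.
\end{equation}
We also use
\[
F_\seq\coloneqq3P_\seq^2-2P_\seq^3,
\]
the probability that at least two of three executions with seed $\omega$ play $\seq$. These events are disjoint, so $\sum_\seq F_\seq\le1$. Moreover, $|F_\seq-P_\seq|\le P_\seq(1-P_\seq)$. For $u\in[0,3]$, define
\[
g(u)\coloneqq\frac1{mk}\sum_i\E\Bigg[\sum_{\seq:\,i\in S_\seq}P_\seq\ \Bigg|\ u_i=u\Bigg],\qquad
h(u)\coloneqq\frac1{mk}\sum_i\E\Bigg[\sum_{\seq:\,i\in S_\seq}F_\seq\ \Bigg|\ u_i=u\Bigg],
\]
where the expectations are over the seed and the other costs. Thus $g(u)$ is the probability that a random coordinate is light, given that its cost is $u$. Both functions take values in $[0,1]$, and $|g-h|\le\rho$ by~\eqref{eq:rep}.

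We begin with what low regret implies about $h$.

\begin{lemma}\label{lem:profile}
Suppose $\rho\le1/20$ and $R\le\min\{10^{-5}DTm/\sqrt\beta,\ Dnmk/120\}$. Then
\[
\int_1^2h\ge0.9\qquad\text{and}\qquad\frac1\delta\int_0^\delta h\le0.5.
\]
\end{lemma}
\begin{proof}
Each selection of a coordinate with cost in $[1,2]$ contributes at least $D/2$ to the regret. The density of $u_i$ is at least $1/3$ on this interval, so
\[
R\ge\frac{Dn}2\cdot\frac{mk}3\int_1^2(1-g).
\]
Hence $\int_1^2g\ge0.95$, and the first claim follows.

Let $E_i$ be the event that all other coordinates in the block of $i$ have cost at least $2\delta$. It is independent of $u_i$, and it fails with probability at most
\[
k\cdot\frac\beta k\int_0^{2\delta}\kappa u\,du=\frac\kappa8\le0.07.
\]
Let $\widetilde g(u)$ be the average over $i$ of $\pr[E_i\text{ holds and }i\text{ is light}\mid u_i=u]$. Then $g\le\widetilde g+0.07$.

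If $u_i\le\delta$ and $E_i$ holds, then $i$ beats every other option in its block by at least $D\delta$, including the empty option. At most one coordinate per block has this property. If it is also light, then its block contributes at least $D\delta T/2$ to the regret. Since $q\ge\kappa\delta/32$ on $[\delta/4,\delta]$,
\[
R\ge\frac{D\delta T}2\cdot\beta m\cdot\frac{\kappa\delta}{32}\int_{\delta/4}^\delta\widetilde g,
\qquad\text{so}\qquad
\frac1\delta\int_{\delta/4}^\delta\widetilde g\le\frac{4096\,R\sqrt\beta}{\kappa DTm}\le0.09.
\]
Consequently, $\frac1\delta\int_0^\delta h\le0.25+0.09+0.07+\rho\le0.5$.
\end{proof}

The next lemma is the main step. It bounds $-\int hq''$ from above, so it says that $h$ is nearly convex when tested against $q$. The proof differentiates only in the light coordinates. Even there the policy may know a few directions very accurately, since one pull involves up to $m$ coordinates. The matrix $M$ below damps those directions, and at second order this damping costs little.

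\begin{lemma}\label{lem:convex}
For every $\eps\in(0,1)$,
\[
\kappa\left(2(1-\eps)\int_1^2h-\frac1\delta\int_0^\delta h-1\right)\le\eps\ical+\frac32\rho D\sqrt{\frac{n\ical}{\eps\beta m}}.
\]
\end{lemma}
\begin{proof}
Fix the seed and a sequence $\seq$, and let $X$ be the matrix with rows $a_1\transpose,\dots,a_T\transpose$. Let $\mathcal Y\subseteq\R^T$ be the set of reward vectors on which the policy plays $\seq$. This set does not depend on $\theta$, and $P_\seq=\pr[X\theta+\eta\in\mathcal Y]$ for a standard Gaussian $\eta\in\R^T$. Hence $P_\seq$ is smooth in $\theta$, and for every vector $y$,
\[
|\dop{\nabla_\theta P_\seq}{y}|=\big|\E[\dop{Xy}{\eta}\mathbf 1\{X\theta+\eta\in\mathcal Y\}]\big|\le\frac{\|Xy\|}{\sqrt{2\pi}}\le\frac12\sqrt{y\transpose\Lambda_\seq y}.
\]
By the chain rule, the gradient of $F_\seq$ with respect to the costs satisfies
\begin{equation}\label{eq:gradient}
|\dop{\nabla_uF_\seq}{y}|\le3D\,P_\seq(1-P_\seq)\sqrt{y\transpose\Lambda_\seq y}.
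\end{equation}

Now fix also the set $J$ of live coordinates and the costs outside $J$. Write $\E_J$ for the expectation over the live costs, whose joint density is $\pi\coloneqq\prod_{i\in J}q(u_i)$. For $i\in J$, put
\[
s_i\coloneqq\frac{q'(u_i)}{q(u_i)},\qquad w_i\coloneqq\frac{q''(u_i)}{q(u_i)}.
\]
Let $S\coloneqq S_\seq\cap J$, let $\Lambda$ be the principal submatrix of $\Lambda_\seq$ on $S$, and define
\[
\tau\coloneqq n/\eps,\qquad M\coloneqq(\Id+\Lambda/\tau)^{-1}.
\]
The matrix $M$ does not depend on the live costs. Comparing eigenvalues gives $\Id-\Lambda/\tau\preceq M\preceq\Id$ and $M\Lambda M\preceq(\tau/4)\Id$. All coordinates in $S$ are light, so $1-\eps\le M_{ii}\le1$.

The density $\pi$ has compact support and a Lipschitz gradient, so integration by parts gives
\[
\int F_\seq\sum_{i,j\in S}M_{ij}\,\partial_i\partial_j\pi=-\int\sum_{i,j\in S}M_{ij}\,\partial_iF_\seq\,\partial_j\pi.
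\]
We bound the two sides separately. Write $s_S$ and $s_J$ for the vectors of the $s_i$ on these index sets. Since $\partial_j\pi=s_j\pi$, inequality~\eqref{eq:gradient} with $y=Ms_S$, extended by zeros, shows that the right side is at least
\[
-\tfrac32D\sqrt\tau\ \E_J\big[P_\seq(1-P_\seq)\|s_J\|\big].
\]
For the left side, let $w_i^+$ and $w_i^-$ be the positive and negative parts of $w_i$. Almost everywhere on the support of $\pi$,
\begin{align*}
\frac1\pi\sum_{i,j\in S}M_{ij}\,\partial_i\partial_j\pi
&=s_S\transpose Ms_S+\sum_{i\in S}M_{ii}(w_i-s_i^2)\\
&\le\sum_{i\in S}\left((1-M_{ii})s_i^2+M_{ii}w_i\right)\\
&\le\eps\|s_J\|^2-\sum_{i\in S}\left((1-\eps)w_i^--w_i^+\right).
\end{align*}
Combining the two bounds,
\begin{equation}\label{eq:onesequence}
\E_J\Bigg[F_\seq\sum_{i\in S_\seq\cap J}\left((1-\eps)w_i^--w_i^+\right)\Bigg]
\le\eps\,\E_J\big[F_\seq\|s_J\|^2\big]+\tfrac32D\sqrt\tau\ \E_J\big[P_\seq(1-P_\seq)\|s_J\|\big].
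\end{equation}

We sum~\eqref{eq:onesequence} over $\seq$, and average over the seed, $J$ and the remaining costs. The vector $s_J$ does not depend on the seed, and $\E\|s_J\|^2=\beta m\ical$. By $\sum_\seq F_\seq\le1$, inequality~\eqref{eq:rep} and Jensen's inequality, the right side becomes at most
\[
\eps\beta m\ical+\tfrac32\rho D\sqrt{\tau\beta m\ical}.
\]
Coordinate $i$ is live with probability $\beta/k$, independently of the other costs, and $F_\seq$ depends on the prior only through the costs. So the left side becomes
\[
\beta m\int_0^3h\cdot\left((1-\eps)(q'')^--(q'')^+\right)
=\beta m\kappa\left(2(1-\eps)\int_1^2h-\frac1\delta\int_0^\delta h-\frac1\delta\int_{3-\delta}^3h\right).
\]
Use $h\le1$ in the last integral and divide by $\beta m$.
\end{proof}

The two lemmas are incompatible unless the regret is large.

\begin{lemma}\label{lem:blocks}
Let $\rho\le1/20$. Every $\rho$-replicable policy for $\acal_{m,k}$ has, on some instance with standard Gaussian noise, expected regret
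\[
\Omega\left(\min\left\{T,\ \left(\frac{m^3kT^2}{\rho^2\lambda^2}\right)^{1/3},\ \frac{(m^2k)^{3/4}\sqrt T}{\rho\lambda}\right\}\right).
\]
\end{lemma}
\begin{proof}
Take
\[
n\coloneqq\min\left\{\frac T2,\ \frac{\beta m}{(300\rho D\lambda)^2}\right\},\qquad\eps\coloneqq\frac1{40\lambda}\le\frac1{80}.
\]
By~\eqref{eq:fisher} and $\kappa\ge0.46$, the right side in Lemma~\ref{lem:convex} is at most
\[
\frac\kappa8+\frac{\sqrt{200\kappa}}{200}<\frac\kappa4.
\]
If the regret hypothesis of Lemma~\ref{lem:profile} held, the left side would be at least $\kappa(2\cdot\frac{79}{80}\cdot0.9-1.5)>\kappa/4$. So that hypothesis fails. When $n=T/2$ we have $Dnmk\ge DTm/(2\sqrt\beta)$. Hence, for either value of $n$,
\begin{equation}\label{eq:tradeoff}
R=\Omega\left(\min\left\{\frac{DTm}{\sqrt\beta},\ \frac{\beta m^2k}{\rho^2\lambda^2D}\right\}\right).
\end{equation}
The first term is the smaller one exactly when $D^2\le\beta^{3/2}mk/(\rho^2\lambda^2T)$.

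It remains to choose $\beta$ and $D$. Let $D_0\coloneqq2/(5m)$ and $D_1\coloneqq(k^{5/2}m/(\rho^2\lambda^2T))^{1/2}$. If $D_1\le D_0$, take $\beta=k$ and $D=D_1$. Both terms in~\eqref{eq:tradeoff} then equal $(m^2k)^{3/4}\sqrt T/(\rho\lambda)$.

Otherwise $\beta_0\coloneqq(D_0^2\rho^2\lambda^2T/(mk))^{2/3}<k$, and we take $D=D_0$ and $\beta=\max\{1,\beta_0\}$. The first term in~\eqref{eq:tradeoff} is then the smaller one, and it equals
\[
\frac25T\min\{1,\beta_0^{-1/2}\}\ge\frac25\min\left\{T,\ \left(\frac{m^3kT^2}{\rho^2\lambda^2}\right)^{1/3}\right\}.
\]
In both cases, some instance has regret at least the average $R$.
\end{proof}

We can now state the minimax characterization.

\begin{theorem}\label{thm:lower}
Let $\rho\le1/20$, $T\ge1$ and $K\ge\max\{d,2\}$. Every action set in $\R^d$ with at most $K$ arms admits a $\rho$-replicable policy with regret $O(\rate)$. For some such action set, every $\rho$-replicable policy has worst-case expected regret
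\[
\Omega\left(\frac{\rate}{\ln^{7/4}(8d/L)}\right).
\]
\end{theorem}
\begin{proof}
The first claim was proved in Section~\ref{sec:upper}. For the second, let $\ell\coloneqq\ln(8d/L)\ge\ln8$.

If $L\ge6\ell$, take $m\coloneqq\lfloor L/(6\ell)\rfloor$ and $k\coloneqq\lfloor d/m\rfloor$. Then $k+1\le2d/m\le3\ell e^\ell\le e^{3\ell}$, so $(k+1)^m\le e^{L/2}\le K$. If $L<6\ell$, take $m\coloneqq1$ and $k\coloneqq\min\{d,K-1\}$. Then $k+1\le K$ and $k\le Le^\ell/8\le e^{3\ell}$.

In both cases $\acal_{m,k}$ has at most $K$ arms, and
\[
d/2\le mk\le d,\qquad m\ge L/(12\ell),\qquad\lambda\le3\ell.
\]
Embed $\acal_{m,k}$ in $\R^d$ and apply Lemma~\ref{lem:blocks}. Up to constants, its three terms are at least the corresponding terms of~\eqref{eq:rate} divided by $1$, $\ell^{4/3}$ and $\ell^{7/4}$, respectively.
\end{proof}

\begin{remark}
Some authors, including \citet{batched}, assume $\|a\|_2\le1$ and $\|\theta\|_2\le1$. Our upper bound covers this case. For the lower bound, divide the arms by $\sqrt m$ and multiply $\theta$ by $\sqrt m$. With $D=D_1$, the new parameter has squared norm at most $\frac{25}4m^2kD_1^2\le7d^{7/2}/(\rho^2T)$. Our proofs use only instances in the support of the prior, so Theorem~\ref{thm:lower} holds under this normalization whenever $T\ge7d^{7/2}/\rho^2$.
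\end{remark}

\section{Replicable Stochastic Multi-Armed Bandits}\label{sec:mab}
It remains to pass from Gaussian rewards to rewards in $[0,1]$.

\begin{theorem}\label{thm:mab}
Let $K\ge2$, $T\ge1$ and $\rho\le1/20$. The minimax expected regret of $\rho$-replicable policies for $K$-armed bandits is
\[
O\left(\min\left\{T,\ \left(\frac{KT^2\ln^2K}{\rho^2}\right)^{1/3},\ \frac{(K\ln K)^{3/4}\sqrt T}{\rho}\right\}\right)
\]
and
\[
\Omega\left(\min\left\{T,\ \left(\frac{KT^2}{\rho^2\ln^2K}\right)^{1/3},\ \frac{K^{3/4}\sqrt T}{\rho\ln K}\right\}\right).
\]
The lower bound holds even for Bernoulli rewards.
\end{theorem}
\begin{proof}
The upper bound is that of Section~\ref{sec:upper} with $d=K$.

For the lower bound, take a policy that is $\rho$-replicable and has regret at most $R$ on all Bernoulli instances. Run it on the $K$ arms of $\acal_{1,K-1}$ with Gaussian noise, and give it $\mathbf 1\{r_t>0\}$ in place of $r_t$. It then faces a Bernoulli instance with means $\Phi(\mu(a))$, where $\Phi$ is the standard normal distribution function. So the resulting policy is $\rho$-replicable on Gaussian instances, which is all that Section~\ref{sec:lower} uses. Since $\Phi'\ge1/5$ on $[-1,1]$, its regret is at most $5R$. Now apply Lemma~\ref{lem:blocks} with $m=1$ and $k=K-1$.
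\end{proof}

\section{Conclusion}\label{sec:conclusion}
We have found the minimax regret of replicable multi-armed and linear bandits for every horizon. For long horizons, replicability multiplies the classical rate $\sqrt{dLT}$ by about $(dL)^{1/4}/\rho$. Batched elimination attains this rate once it commits to one arm early, so full adaptivity gains at most logarithmic factors.

Our lower bounds assume $\rho\le1/20$, and a polylogarithmic gap remains when $\ln K$ is much smaller than $d$. For $K$-armed bandits the gap is $O(\ln^{7/4}K)$, and it would be good to know the correct power of the logarithm.

Our results concern regret and not running time. Earlier replicable algorithms for finitely many arms run in polynomial time, whereas Algorithm~\ref{alg:main} performs correlated sampling over exponentially many sets. \citet{hopkins} relate the analogous obstacle in mean estimation to the construction of efficient tilings with small surface area. Is there a polynomial-time $\rho$-replicable algorithm for $K$-armed bandits with regret
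\[
\widetilde O\left(K^{3/4}\sqrt T/\rho\right)?
\]

\end{document}
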